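\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Scal}{\mathcal S}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ds}{\delta^\star}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

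\begin{document}

\title[Nonabelian Hodge correspondence]{A direct proof of the nonabelian Hodge
correspondence for balanced metrics of Hodge-Riemann type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C07, 14J60; Secondary: 58E20}
\keywords{Hermitian-Einstein metric, Higgs bundle, harmonic metric, balanced metric}

\begin{abstract}
We give a short proof of the nonabelian Hodge correspondence of Chen and
Wentworth for balanced metrics of Hodge-Riemann type. It assumes neither the
Donaldson-Uhlenbeck-Yau theorem nor Corlette's theorem, and it treats flat
bundles and Higgs bundles by a single argument. The main estimate is the
Chern-Weil formula for the diagonal in $E\oplus E$.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}

Fix a compact connected complex manifold $X$ of dimension $n\geq2$, and identify
a hermitian metric on $X$ with its fundamental form $\omega$. The metric is
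\emph{balanced} when $\omega^{n-1}$ is closed. It is of \emph{Hodge-Riemann
type} when, in addition,
\begin{equation}\label{eqn:type}
\frac{\omega^{n-1}}{(n-1)!}=\omega_0\wedge\Omega_0
\end{equation}
for a positive $(1,1)$-form $\omega_0$ and a closed form $\Omega_0$ obeying the
Hodge-Riemann relations in degree two (Definition \ref{def:hr}). For such
metrics, Chen and Wentworth \cite[Thm.\ 5.1]{CW} proved that semisimple flat
bundles correspond to polystable Higgs bundles with
$\ch_1\cup[\omega^{n-1}]=0$ and $\ch_2\cup[\Omega_0]=0$. The K\"ahler case is
the theorem of Hitchin, Donaldson, Corlette and Simpson
\cite{Hitchin,Donaldson87,Corlette,Simpson88,Simpson92}.

The proof in \cite{CW} is a brief deduction from two substantial results. One
is Corlette's existence theorem for harmonic metrics. The other is the
Donaldson-Uhlenbeck-Yau theorem for Higgs bundles on Gauduchon manifolds
\cite{LiYau,LT}, which depends in turn on the regularity theorem for weakly
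holomorphic subbundles \cite{UY}. In this note we assume none of these three
results, and we prove the two directions of the correspondence at once. The
steps are
\begin{enumerate}
\item an existence theorem for metrics, valid for both flat bundles and Higgs
bundles on a balanced manifold (Theorem \ref{thm:exist});
\item a vanishing theorem for the curvature of these metrics (Proposition
\ref{prop:vanish});
\item a comparison of morphisms, which yields the bijection (Theorem
\ref{thm:nah}).
\end{enumerate}
Items (2) and (3) take a few lines each. Apart from textbook facts on linear
analysis, coherent sheaves and currents, we quote only a Hartogs-type theorem
of Shiffman on scalar functions (Theorem \ref{thm:shiffman}).

Here is the idea behind item (1). Let $\delta$ be either a flat connection or
the operator $\dbar_E+\theta$ of a Higgs bundle. A metric $h$ has a mean
curvature $K_h$, and we want $K_h=0$. Writing $h=k(s\,\cdot,\cdot)$ for a fixed
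metric $k$, we solve
\[
K_h=\eps(s^{-1}-1)
\]
by continuity and let $\eps\to0$. The issue is to bound $s$ from above. For
this, put the metric $h\oplus tk$ on $E\oplus E$. The diagonal is an invariant
subbundle of degree zero, and the orthogonal projection onto it has
$t(s+t)^{-1}$ as one of its blocks. If $s$ is unbounded, this block converges,
for suitable $t$, to a projection $P$. The Chern-Weil formula for the diagonal
then shows at once that $P$ lies in $W^{1,2}$, that it is invariant, and that it
violates stability. The remaining estimates come from the mean value inequality
and interpolation. No heat flow, Donaldson functional, comparison principle or
pointwise gradient computation is needed.

Several ingredients are borrowed. The common formalism for the two kinds of
bundles is that of Deligne's $\lambda$-connections, and parallel treatments of
the two existence theorems go back to Simpson \cite{Simpson90} and Mochizuki
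\cite{Mochizuki}; see \cite{HuHuang} for $\lambda\neq0$ on balanced manifolds.
The closest analytic work is by Wang, Yang and Yau \cite{WYY} (see \cite{FWYY}
for Higgs bundles). The equation above is theirs, as is the strategy of first
bounding $s$ from below. They obtain the Donaldson-Uhlenbeck-Yau theorem from it
using a comparison principle, a Calabi-type gradient estimate, and the
construction of \cite{UY}. The plan of extracting a destabilizing projection
from divergent metrics is due to Uhlenbeck and Yau. Studying this projection on
lines and then applying a Hartogs-type theorem follows \cite{UY} and Popovici
\cite{Popovici}. Item (2) is a version of \cite[Lemma 1.1]{Simpson92}, whose
relevance here was observed in \cite{CW}. What we contribute is the use of the
diagonal (Lemma \ref{lem:diagonal}), which we have not seen elsewhere, a short
argument on lines (Lemma \ref{lem:regular}), and the resulting single proof.

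\section{Hodge-Riemann forms}

This section contains the linear algebra that we need. For a $2$-form $\alpha$,
define $\Lambda\alpha$ by
$\alpha\wedge\omega^{n-1}/(n-1)!=(\Lambda\alpha)\,\omega^n/n!$. Functions are
integrated against $\omega^n/n!$.

\begin{defi}[{\cite{CW}}]\label{def:hr}
A balanced metric $\omega$ is \emph{of Hodge-Riemann type} if \eqref{eqn:type}
holds with $\omega_0$ a positive $(1,1)$-form and $\Omega_0$ a closed real
$(n-2,n-2)$-form such that, at each point,
\begin{enumerate}
\item $\alpha\wedge\bar\alpha\wedge\Omega_0>0$ for every $\alpha\neq0$ of type
$(2,0)$;
\item $\alpha\wedge\bar\alpha\wedge\Omega_0<0$ for every $\alpha\neq0$ of type
$(1,1)$ with $\alpha\wedge\omega_0\wedge\Omega_0=0$, that is, with
$\Lambda\alpha=0$.
\end{enumerate}
\end{defi}

The definition in \cite{CW} also asks that $\omega_0$ span a complement to the
primitive $(1,1)$-forms. This is automatic, since $\Lambda\omega_0>0$. For a
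matrix of forms, we write $*$ for the conjugate transpose.

\begin{lem}\label{lem:hr}
Let $\omega$ be of Hodge-Riemann type, and let $R$ be a square matrix of
$2$-forms at a point, with $\Lambda R=0$ and
\begin{equation}\label{eqn:sym}
(R^{1,1})^*=-R^{1,1},\qquad (R^{2,0})^*=R^{0,2}.
\end{equation}
Then $\tr(R\wedge R)\wedge\Omega_0\geq0$, with equality only if $R=0$.
\end{lem}

\begin{proof}
By \eqref{eqn:sym}, this form equals
\[
\sum_{\mu,\nu}\Bigl(2R^{2,0}_{\mu\nu}\wedge\overline{R^{2,0}_{\mu\nu}}
-R^{1,1}_{\mu\nu}\wedge\overline{R^{1,1}_{\mu\nu}}\Bigr)\wedge\Omega_0 .
\]
Apply Definition \ref{def:hr} to each entry.
\end{proof}

\section{The Bochner and Chern-Weil formulas}

We now derive two standard formulas in a form that covers both kinds of
bundles. In this section and the next, $\omega$ is any balanced metric. Fix
$\lambda\in\{0,1\}$, and put
\[
d_\lambda=\dbar+\lambda\partial,\qquad
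\Delta=(1+\lambda)\I\Lambda\partial\dbar .
\]
By Stokes' theorem, $\int_X\Lambda d_\lambda\beta=0$ for every $1$-form $\beta$,
and $\int_X\Delta f=0$ for every function $f$.

A \emph{$\lambda$-flat bundle} is a smooth complex vector bundle $E$ with an
operator $\delta:\Omega^0(E)\to\Omega^1(E)$ such that
$\delta(fv)=d_\lambda f\otimes v+f\delta v$ and $\delta^2=0$. This is a flat
bundle if $\lambda=1$, and a Higgs bundle with $\delta=\dbar_E+\theta$ if
$\lambda=0$. In both cases $\dbar_E=\delta^{0,1}$ makes $E$ a holomorphic bundle
$\Ecal$. A \emph{morphism} is a bundle map commuting with $\delta$.

A \emph{subobject} is a saturated coherent subsheaf $\Scal\subset\Ecal$ with
$\delta\Scal\subset\Scal\otimes\Omega^1_X$. It is a subbundle outside an
analytic set $Z$ of codimension at least two, and its degree is
\[
\deg\Scal=\int_Xc_1(\det\Scal)\wedge\frac{\omega^{n-1}}{(n-1)!}.
\]
A $\lambda$-flat bundle of degree zero is \emph{stable} if $\deg\Scal<0$ for all
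subobjects with $0<\rank\Scal<\rank E$. It is \emph{polystable} if it is a
direct sum of stable ones of degree zero. For $\lambda=0$ these are the usual
notions, since saturating a subsheaf preserves invariance and does not lower the
degree. For $\lambda=1$, a subobject is constant in a flat frame over a ball
$U$, because $U\setminus Z$ is connected. So it is a flat subbundle and has
degree zero. Hence stable means irreducible, and polystable means semisimple.

Let $h$ be a hermitian metric on $E$. There is a unique pair consisting of a
unitary connection $\nabla=\nabla'+\nabla''$ and a form
$\theta\in\Omega^{1,0}(\End E)$ such that
\begin{equation}\label{eqn:split}
\delta=D''+\lambda D',\qquad\text{where}\quad
D''=\nabla''+\theta,\quad D'=\nabla'+\theta^* .
\end{equation}
For $\lambda=0$ these are the Chern connection and the Higgs field. For
$\lambda=1$ we split $\delta$ into its unitary and self-adjoint parts. Set
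\[
D=D'+D'',\qquad \ds=D'-\lambda D'',\qquad R=\delta\ds+\ds\delta,\qquad
K=\I\Lambda R .
\]
We add a subscript $h$ when the metric needs to be named.

Let $\tau$ act by $+1$ on $(1,0)$-forms and by $-1$ on $(0,1)$-forms. Then $\ds$
is characterized by
\begin{equation}\label{eqn:adjoint}
d_\lambda h(u,v)=h(\delta u,v)+h(u,\tau\ds v).
\end{equation}
Applying $d_\lambda$ again shows that $\tau\ds$ has square zero. Separating
types gives $(\ds)^2=0$. If $h=k(s\,\cdot,\cdot)$, then \eqref{eqn:adjoint}
gives $\ds_h=s^{-1}\circ\ds_k\circ s$, and so
\begin{equation}\label{eqn:change}
K_h=K_k+\I\Lambda\,\delta(s^{-1}\ds_ks).
\end{equation}
Here, as on any bundle $\Hom(E_1,E_2)$, the operators act by commutators. For a
section $f$ of such a bundle one has $\ds(f^*)=\tau\bigl((\delta f)^*\bigr)$.

Next we compute $R$. If $\lambda=0$, then $R$ is the curvature of the connection
$D$:
\begin{equation}\label{eqn:R0}
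R=D^2=F_\nabla+[\theta,\theta^*]+\nabla'\theta+\nabla''\theta^* .
\end{equation}
If $\lambda=1$, then $\delta=D$ and $\ds=(D^{1,0}-D^{0,1})+2(\theta^*-\theta)$.
Flatness implies that $D^{1,0}-D^{0,1}$ anticommutes with $D$, and that
$\nabla'\theta=\nabla''\theta^*=0$. Therefore
\begin{equation}\label{eqn:R1}
R=2D(\theta^*-\theta)
=2(\nabla'\theta^*-\nabla''\theta)+4(\theta^*\wedge\theta^*-\theta\wedge\theta).
\end{equation}
In both cases $R$ satisfies \eqref{eqn:sym} in a unitary frame, so $K$ is
self-adjoint. Moreover $\int_X\tr K=2\pi\deg\Ecal$, both sides being zero when
$\lambda=1$.

\begin{lem}\label{lem:bochner}
Every section $v$ of $E$ satisfies
\begin{equation}\label{eqn:parts}
\int_Xh(\I\Lambda\,\delta\ds v,v)=\int_X|\ds v|^2 .
\end{equation}
Every morphism $f:E_1\to E_2$ of hermitian $\lambda$-flat bundles satisfies
\begin{equation}\label{eqn:bochner}
\Delta|f|^2=|\ds f|^2-\langle K_2f-fK_1,f\rangle .
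\end{equation}
\end{lem}

\begin{proof}
For an $E$-valued $1$-form $\alpha$ we have
$\I\Lambda h(\alpha,\tau\alpha)=|\alpha|^2$. So \eqref{eqn:adjoint} gives
\[
\I\Lambda\,d_\lambda h(\ds v,v)=h(\I\Lambda\,\delta\ds v,v)-|\ds v|^2 ,
\]
and \eqref{eqn:parts} follows by integration. If $\delta v=0$, then
$\delta\ds v=Rv$ and $h(\ds v,v)=(\partial-\lambda\dbar)|v|^2$, so the left side
is $-\Delta|v|^2$. Taking $v=f$ in $\Hom(E_1,E_2)$ gives \eqref{eqn:bochner}.
\end{proof}

\begin{lem}\label{lem:cw}
If $P$ is the orthogonal projection onto a subobject $\Scal$, then
\[
2\pi\deg\Scal=\int_{X\setminus Z}\bigl(\tr(PK)-|\delta P|^2\bigr).
\]
\end{lem}

\begin{proof}
Outside $Z$, invariance means that $(\delta P)P=0$, or equivalently
$(1-P)\delta P=0$. By \eqref{eqn:adjoint}, the operator $\ds$ of $\Scal$ is
$P\ds$. Hence $R_\Scal=(PR+\delta P\wedge\ds P)|_\Scal$. Since
$\ds P=\tau((\delta P)^*)$, we get $\tr K_\Scal=\tr(PK)-|\delta P|^2$. This
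proves the formula when $Z$ is empty, and in particular when $\lambda=1$.

For $\lambda=0$, the function $\tr K_\Scal$ is the mean curvature of the induced
metric on $\det\Scal$. This metric is a smooth metric times $|\iota|^2$, where
$\iota:\det\Scal\to\bigwedge^{\rank\Scal}\Ecal$ is the natural map. The function
$\log|\iota|^2$ is quasi-plurisubharmonic, so $\partial\dbar\log|\iota|^2$ puts
no mass on the codimension two set $Z$ \cite[Ch.\ III, \S2]{Demailly}. Its
integral against $\omega^{n-1}$ over $X\setminus Z$ is therefore zero.
\end{proof}

\section{The Donaldson-Uhlenbeck-Yau and Corlette theorems}

This section is devoted to the following statement.

\begin{thm}\label{thm:exist}
On a compact balanced manifold, a $\lambda$-flat bundle of degree zero has a
metric with $K=0$ if and only if it is polystable.
\end{thm}

The key estimate is the next lemma. In it, norms are taken with respect to $k$.

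\begin{lem}\label{lem:diagonal}
Let $k$ and $h=k(a\,\cdot,\cdot)$ be metrics on a $\lambda$-flat bundle of
degree zero. For a constant $t>0$, put $q=t(a+t)^{-1}$. Then
\[
\int_X\Bigl(|\delta q|^2+\frac1t|a^{1/2}\delta q|^2\Bigr)
\leq\int_X\bigl(\tr(qK_k)+\tr((1-q)K_h)\bigr).
\]
\end{lem}

\begin{proof}
Give $E\oplus E$ the metric $h\oplus tk$, whose mean curvature is
$K_h\oplus K_k$. The diagonal is a subobject of degree zero. The orthogonal
projection onto it sends $(u,v)$ to $(w,w)$, where $w=(a+t)^{-1}(au+tv)$. In
block form it is
\[
\Pi=\begin{pmatrix}1-q&q\\1-q&q\end{pmatrix}.
\]
By Lemma \ref{lem:cw}, the right side of the inequality equals
$\int_X|\delta\Pi|^2$. The left side is the contribution of the second column of
$\delta\Pi$.
\end{proof}

To pass from projections to subsheaves we use the following form of Hartogs'
theorem.

\begin{thm}[Shiffman \cite{Shiffman}; see also \cite{Popovici}]\label{thm:shiffman}
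Let $f$ be a measurable function on a polydisc in $\C^n$. Suppose that, for each
coordinate direction and almost every disc in that direction, the restriction of
$f$ agrees almost everywhere with a meromorphic function. Then $f$ agrees almost
everywhere with a meromorphic function on the polydisc.
\end{thm}

\begin{lem}[cf.\ \cite{UY}]\label{lem:regular}
Let $P\in W^{1,2}(\End E)$ satisfy $P=P^2=P^*$ and $(1-P)\delta P=0$. Then $P$
is almost everywhere the orthogonal projection onto a subobject.
\end{lem}

\begin{proof}
The function $\tr P$ is integer valued and lies in $W^{1,2}$, so it is a
constant $m$. Work on a coordinate polydisc, in a holomorphic frame. By Fubini's
theorem, after a generic constant change of frame, $\im P$ is almost everywhere
the graph of a measurable matrix function $f:\C^m\to\C^{\rank E-m}$.

On almost every disc in a coordinate direction $z$, the restriction of $P$ lies
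in $W^{1,2}$, and $A=\partial_{\bar z}P\in L^2$ satisfies $PA=A$. The Cauchy
transform $T$ is bounded from $L^{4/3}(\C)$ to $L^4(\C)$. So on a small disc $B$
about any given point, the map $g\mapsto T(1_BAg)$ has norm at most $1/3$ on
matrix functions in $L^4(B)$. A Neumann series now solves $g=1-T(1_BAg)$, with
$\|g-1\|_{L^4(B)}\leq\frac12\|1\|_{L^4(B)}$. In particular, $g$ is invertible on
a set of positive measure. Since $\partial_{\bar z}g=-Ag\in L^{4/3}$, the
product rule applies and gives
\[
\partial_{\bar z}(Pg)=Ag-PAg=0 .
\]
Thus $Pg$ is holomorphic on $B$, of rank $m$ outside a discrete set, and its
columns span $\im P$ almost everywhere. The entries of $f$ are quotients of its
minors, so they are meromorphic on $B$.

By Theorem \ref{thm:shiffman}, $f$ is meromorphic on the polydisc. Let $\Scal$
be the sheaf of holomorphic sections $v$ with $Pv=v$ almost everywhere. If
$\phi$ is a local common denominator for $f$, then $\Scal$ is the kernel of
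$(v_1,v_2)\mapsto\phi v_2-(\phi f)v_1$. So it is coherent and saturated, and its
fiber is $\im P$ almost everywhere. Finally,
$(1-P)\delta v=(1-P)(\delta P)v=0$ for $v$ in $\Scal$, so $\Scal$ is a
subobject.
\end{proof}

We also use the mean value inequality \cite[Thm.\ 9.20]{GT}. For smooth
$f\geq0$ and all small $\rho>0$,
\begin{equation}\label{eqn:mean}
\sup_Xf\leq C\Bigl(\rho^{-2n}\int_Xf+\rho^2\sup_X\max(-\Delta f,0)\Bigr),
\end{equation}
where $C$ depends only on $(X,\omega)$. Fixing a small $\rho$, we see that
$\Delta f\geq-C_1f$ implies $\sup_Xf\leq C_2\int_Xf$.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Suppose that $K=0$ and that $E$ is not stable. Then there is a nonzero proper
subobject of nonnegative degree, and by Lemma \ref{lem:cw} its projection
satisfies $\delta P=0$ outside $Z$. Being bounded and holomorphic, $P$ extends
across $Z$. It splits $E$ orthogonally into two $\lambda$-flat bundles with
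$K=0$. Induction on the rank shows that $E$ is polystable.

For the converse we may assume that $E$ is stable, of rank $r$. Choose a metric
$h_0$ and a constant $\eps_0>0$ with $1+K_{h_0}/\eps_0>0$, and let
$k=h_0((1+K_{h_0}/\eps_0)\,\cdot,\cdot)$. For $0<\eps\leq\eps_0$ consider the
equation
\begin{equation}\label{eqn:path}
K_h=\eps(s^{-1}-1),\qquad h=k(s\,\cdot,\cdot).
\end{equation}
For $\eps=\eps_0$ it is solved by $h_0$. Let $L=\I\Lambda\,\delta\ds_k$, a linear
operator with the principal symbol of $-\Delta$. By \eqref{eqn:change}, the
equation says that the $k$-self-adjoint endomorphism
\begin{equation}\label{eqn:elliptic}
sK_h+\eps(s-1)=Ls-\I\Lambda(\delta s\wedge s^{-1}\ds_ks)+sK_k+\eps(s-1)
\end{equation}
vanishes.

\smallskip\noindent\emph{Step 1: openness.}
At a solution $h$, let $\eta$ be $h$-self-adjoint. Applying \eqref{eqn:change}
with $h$ as background metric, we find that the derivative of
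\eqref{eqn:elliptic} in the direction $s\eta$ is
\[
s\bigl(\I\Lambda\,\delta\ds_h\eta+\eps\,\eta s^{-1}\bigr).
\]
If this vanishes, pair the bracket with $\eta$. By \eqref{eqn:parts},
\[
\int_X\bigl(|\ds_h\eta|_h^2+\eps\tr(\eta s^{-1}\eta)\bigr)=0,
\]
so $\eta=0$. The linearization has the scalar symbol of $-\Delta$, hence index
zero, so it is invertible from $C^{2,1/2}$ to $C^{0,1/2}$. By the implicit
function theorem and elliptic regularity, the set of $\eps$ for which
\eqref{eqn:path} has a smooth solution is open in $(0,\eps_0]$.

It remains to prove that \emph{any sequence of solutions $(s_j,\eps_j)$ has a
subsequence converging smoothly, with $\lim s_j$ positive definite}. Then
\eqref{eqn:path} is solvable for all $\eps\in(0,\eps_0]$, and letting $\eps\to0$
gives $K=0$. Below, $C$ denotes constants independent of $j$.

\smallskip\noindent\emph{Step 2: the lower bound.}
The identity map $(E,h_j)\to(E,k)$ has squared norm $\tr s_j^{-1}$. Since
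$K_{h_j}\geq-\eps_0$, formula \eqref{eqn:bochner} gives
$\Delta\tr s_j^{-1}\geq-C\tr s_j^{-1}$. Integrating the trace of
\eqref{eqn:path}, and then using \eqref{eqn:mean}, we obtain
\begin{equation}\label{eqn:lower}
\int_X\tr s_j^{-1}=r\vol(X),\qquad \tr s_j^{-1}\leq C.
\end{equation}
Hence the eigenvalues of $K_{h_j}$ are uniformly bounded. The same argument for
the identity map $(E,k)\to(E,h_j)$ now gives
\begin{equation}\label{eqn:sup}
M_j:=\sup_X\tr s_j\leq C\int_X\tr s_j .
\end{equation}

\smallskip\noindent\emph{Step 3: the upper bound.}
Put $a_j=s_j/M_j$ and $q_{j,t}=t(a_j+t)^{-1}$. By \eqref{eqn:path},
\[
\tr((1-q_{j,t})K_{h_j})\leq\eps_j\tr((1-q_{j,t})s_j^{-1})
=\frac{\eps_j}{M_j}\tr(a_j+t)^{-1}\leq\frac{\eps_0r}{tM_j}.
\]
Rescaling a metric by a constant does not change $K$, so Lemma
\ref{lem:diagonal} gives
\begin{equation}\label{eqn:key}
\int_X\Bigl(|\delta q_{j,t}|^2+\frac1t|a_j^{1/2}\delta q_{j,t}|^2\Bigr)
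\leq\int_X\tr(q_{j,t}K_k)+\frac{C}{tM_j}.
\end{equation}
For self-adjoint $q$, the form $(\delta q)^{0,1}=\dbar_Eq$ and its adjoint make
up the full derivative of $q$ for the Chern connection of $k$. Also
$M_j\geq1/C$ by \eqref{eqn:lower}. So for each $t$, the sequence $q_{j,t}$ is
bounded in $W^{1,2}$. By Rellich's theorem for $t=1$, after passing to a
subsequence, $a_j$ converges almost everywhere to some $a$ with $0\leq a\leq1$.

Suppose that $M_j\to\infty$ along a further subsequence. Let $P$ be the
$k$-orthogonal projection onto $\ker a$. By \eqref{eqn:sup}, $\int_X\tr a>0$, so
$P\neq1$. If $a$ were invertible almost everywhere, then
$s_j^{-1}=a_j^{-1}/M_j$ would tend to zero almost everywhere. This contradicts
\eqref{eqn:lower} by dominated convergence, so $P\neq0$.

Now let $j\to\infty$ and then $t\to0$ in \eqref{eqn:key}. We have
$q_{j,t}\to t(a+t)^{-1}\to P$. Both limits hold boundedly almost everywhere, and
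hence, by \eqref{eqn:key}, weakly in $W^{1,2}$. Likewise $a_j^{1/2}\to a^{1/2}$
boundedly almost everywhere. Weak lower semicontinuity of the $L^2$ norm yields
\[
\int_X|\delta P|^2\leq\int_X\tr(PK_k),\qquad a^{1/2}\delta P=0 .
\]
The second relation says that $(1-P)\delta P=0$. By Lemma \ref{lem:regular}, $P$
defines a nonzero proper subobject. By the first relation and Lemma
\ref{lem:cw}, its degree is nonnegative. This contradicts stability. Therefore
$C^{-1}\leq s_j\leq C$, and we may assume that $s_j$ converges almost
everywhere.

\smallskip\noindent\emph{Step 4: smooth convergence.}
Following Donaldson \cite{Donaldson85}, put
\[
\sigma_{ij}=\tr(s_i^{-1}s_j)+\tr(s_j^{-1}s_i)-2r .
\]
This is uniformly comparable to $|s_i-s_j|^2$, so $\int_X\sigma_{ij}\to0$ as
$i,j\to\infty$. Formula \eqref{eqn:bochner}, for the identity maps between
$(E,h_i)$ and $(E,h_j)$, gives $\Delta\sigma_{ij}\geq-C$. Letting $i,j\to\infty$
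and then $\rho\to0$ in \eqref{eqn:mean}, we see that $s_j$ converges uniformly.

Fix $p>2n$, let $\nabla$ be a fixed connection, and put $w=s_j-s_i$. By
\eqref{eqn:elliptic}, $|Lw|\leq C|\nabla w|^2+C_i$, where $C$ is independent of
$i$ and $j$, and $C_i$ is independent of $j$. The $L^p$ estimate for $L$ and the
Gagliardo-Nirenberg inequality give
\[
\|w\|_{W^{2,p}}\leq C\|\nabla w\|_{L^{2p}}^2+C_i
\leq C\|w\|_{L^\infty}\|w\|_{W^{2,p}}+C_i .
\]
Fix $i$ so large that $C\|w\|_{L^\infty}\leq1/2$ for all $j\geq i$. Then $s_j$
is bounded in $W^{2,p}$, and hence in $C^{1,1-2n/p}$. The Schauder estimates for
\eqref{eqn:elliptic} bound all higher derivatives, which completes the proof.
\end{proof}

\section{The nonabelian Hodge correspondence}

We can now prove the theorem of Chen and Wentworth.

\begin{thm}\label{thm:nah}
Let $\omega$ be a balanced metric of Hodge-Riemann type on $X$. There is a
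natural bijection between the isomorphism classes of
\begin{enumerate}
\item semisimple flat bundles on $X$, and
\item $\omega$-polystable Higgs bundles $(\Ecal,\theta)$ with
$\ch_1(\Ecal)\cup[\omega^{n-1}]=0$ and $\ch_2(\Ecal)\cup[\Omega_0]=0$.
\end{enumerate}
It comes from an equivalence of categories.
\end{thm}

The Hodge-Riemann condition enters only through the next result.

\begin{prop}\label{prop:vanish}
Let $(E,\delta)$ be a $\lambda$-flat bundle with a metric such that $K=0$. If
$\lambda=0$, assume that $\ch_2(\Ecal)\cup[\Omega_0]=0$. Then
\begin{equation}\label{eqn:harmonic}
(D')^2=(D'')^2=D'D''+D''D'=0 .
\end{equation}
\end{prop}

\begin{proof}
If $\lambda=0$, then $\tr(R\wedge R)$ represents $-8\pi^2\ch_2(\Ecal)$, by
\eqref{eqn:R0}. If $\lambda=1$, then $R=D\beta$ with $\beta=2(\theta^*-\theta)$
and $D^2=0$, so $\tr(R\wedge R)=d\tr(\beta\wedge D\beta)$. Since $\Omega_0$ is
closed, in both cases
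\[
\int_X\tr(R\wedge R)\wedge\Omega_0=0 .
\]
Lemma \ref{lem:hr} gives $R=0$. Thus every linear combination of $\delta$ and
$\ds$ has square zero. These include $D'$, $D''$ and $D'+D''$.
\end{proof}

\begin{rmk}
For $\lambda=0$, the form $R$ is not known beforehand to be of type $(1,1)$. Its
$(2,0)$ part $\nabla'\theta$ vanishes because of condition (1) in Definition
\ref{def:hr}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:nah}]
As in \cite{Simpson92}, a \emph{harmonic bundle} is a hermitian bundle with a
pair $(\nabla,\theta)$ whose operators $D'$ and $D''$ satisfy
\eqref{eqn:harmonic}. A morphism of harmonic bundles is a bundle map commuting
with both operators. For $\lambda=1$ and for $\lambda=0$, a harmonic bundle has
an underlying $\lambda$-flat bundle $(E,D''+\lambda D')$, with $R=0$. This
bundle is polystable by Theorem \ref{thm:exist}, and its real Chern classes
vanish because $D$ is flat. So we have functors from harmonic bundles to the
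categories (1) and (2).

Both functors are essentially surjective. Indeed, an object of (1) or (2) has a
metric with $K=0$ by Theorem \ref{thm:exist}, and Proposition \ref{prop:vanish}
makes it a harmonic bundle.

Both functors are fully faithful. Indeed, if a map $f$ between harmonic bundles
satisfies $\delta f=0$, then integrating \eqref{eqn:bochner} gives $\ds f=0$.
Hence $D'f=D''f=0$.

The categories (1) and (2) are therefore both equivalent to the category of
harmonic bundles, and the theorem follows.
\end{proof}

\end{document}
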